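\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ff}{\mathbb F}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Node repair on graphs by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patra and Barg determined the communication needed to repair a node of a linear Minimum Storage Regenerating (MSR) code when the repair data travel along a tree and may be processed on the way. We give a simpler proof of their theorem. To a set of helper nodes we assign one subspace, formed of the values that the failed node can take when all the other helpers send zero. Its dimension is found in a few lines, and it gives both the number of symbols that the set must send and the number that suffices. The argument covers every linear MSR code and every tree. It extends to multiple failures and shows that the optimal messages are unique up to relabeling.
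\end{abstract}

\section{Introduction}
Regenerating codes \cite{Dimakis} restore a lost coordinate of a codeword from small pieces of the surviving coordinates. In an MSR code every node stores $l$ symbols, any $k$ nodes determine the codeword, and a failed node is rebuilt from $d$ helpers that supply $\beta=l/(d-k+1)$ symbols each. If the nodes are the vertices of a graph, these symbols may have to cross several edges, and it pays to combine them in transit.

Patra and Barg \cite{PB1} found the exact cost of this task on a tree: an edge with $a$ helpers behind it has to carry $\min\{a\beta,l\}$ symbols, and for linear codes this amount is enough. Their proof has two separate parts. The lower bound uses two entropy arguments, one for large and one for small sets of helpers. Each selects auxiliary sets of nodes and estimates a joint entropy from both sides. The matching procedure relays the data up to a threshold and switches to linear combinations beyond it. It is worked out for two code families and outlined in general. The later papers \cite{PB2,PB3} carry the entropy argument for large sets over to other regenerating codes, and \cite[Thm.~III.4]{PB3} gives the procedure for all linear codes.

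Here both parts come from one lemma. For a set $A$ of helpers, let $L(A)$ be the space of values that the failed node can take when the helpers outside $A$ send zero. As $A$ grows, the dimension of $L(A)$ starts at $0$, rises by at most $\beta$ per helper, and reaches $(d-k+1)\beta$ after $d-k+1$ helpers. Each of these steps must therefore equal $\beta$. In Sec.~\ref{sec:lower} we note that a message from $A$ has to distinguish the vectors of $L(A)$, and in Sec.~\ref{sec:upper} that one vector of $L(A)$ is all it needs to convey. This removes the joint entropy estimates, the threshold, and all calculations with particular codes. The proof consists of Lemma~\ref{lem:dim}, Proposition~\ref{prop:lower}, and Sec.~\ref{sec:rule}, and it uses only the definition of the codes. Secs.~\ref{sec:multiple} and \ref{sec:random} give short consequences for multiple failures and random graphs.

Several ingredients are borrowed. Forwarding partial sums is the idea of \cite{PB1}. Fixing the contents of $k-1$ helpers goes back to the cut-set bound of \cite{Dimakis}, and an entropy form of the upper estimate on $\dim L(A)$ is \cite[Lemma~3]{Shah}. Holding the inputs outside a cut constant is a standard device in network function computation \cite{AFKZ}. For functional repair, the quantity $\min\{a\beta,l\}$ was obtained earlier from information flow graphs in \cite[Thm.~3]{Wang}. Our contribution is to reduce both halves of the theorem to the dimension of a single space.

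\section{The lower bound}\label{sec:lower}

\subsection{Linear MSR codes}
Let $\ff=\ff_q$, let $1\le k\le d<n$, and put $r=d-k+1$ and $l=r\beta$. Let $\cC\subset(\ff^l)^n$ be a linear MSR code with codewords $C=(C_1,\dots,C_n)$. Fix a failed node $f$ and a set $D\subset[n]\setminus\{f\}$ of $d$ helpers. We need two properties, both part of the definition.

\emph{MDS property:} Any $k$ coordinates of a codeword can be prescribed arbitrarily.

\emph{Linear repair:} Each helper $i$ computes a vector $y_i\in\ff^\beta$ as a linear function of $C_i$, and $C_f$ is a linear function of these vectors. Splitting the matrix of the latter function into $l\times\beta$ blocks $U_i$, we have
\begin{equation}\label{eq:repair}
C_f=\sum_{i\in D}U_iy_i\qquad\text{for all }C\in\cC.
\end{equation}
For $A\subset D$ we write $y_A=(y_i)_{i\in A}$ and
$$
m(A)=\min\{|A|\beta,\,l\}.
$$

\subsection{The problem and the bound}
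Let $T$ be a tree on $D\cup\{f\}$ with root $f$. Denote by $D^*(v)$ the set formed of the helper $v$ and its descendants. In a \emph{repair procedure}, each helper $v$ sends its parent a message $R_v$, and the root recovers $C_f$. The cost is the total number of symbols of $\ff$ sent.

As in the hypothesis of \cite[Lemma~II.1]{PB1}, we require that for $A=D^*(v)$ the message $R=R_v$ satisfy
\begin{equation}\label{eq:valid}
R\text{ and }y_{D\setminus A}\text{ together determine }C_f.
\end{equation}
This is automatic if every helper $v$ forms its message, linearly or not, from $y_v$ and the messages of its children.\footnote{Some such requirement is necessary. Let $T$ be a path with $f$ at one end, and let $d>k$. The $k$ nearest helpers, working with their entire contents, can restore $C_f$ by partial sums at cost $kl$, whereas \eqref{eq:cost} equals $(k-1)l+(r+1)l/2>kl$.}

Define the subspace
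\begin{equation}\label{eq:L}
L(A)=\{C_f:\ C\in\cC,\ y_{D\setminus A}=0\}\subset\ff^l.
\end{equation}

\begin{lemma}\label{lem:dim}
For every $A\subset D$, the space $L(A)$ has dimension $m(A)$ and is spanned by the columns of $U_i$, $i\in A$.
\end{lemma}
\begin{proof}
By \eqref{eq:repair}, $L(A)$ lies in the span of these $|A|\beta$ columns, which has dimension at most $m(A)$. So it suffices to show that $\dim L(A)\ge m(A)$.

If $|A|\ge r$, at most $k-1$ helpers lie outside $A$. A codeword can vanish on all of them and take any value at $f$, so $L(A)=\ff^l$. Removing a helper from $A$ adds $\beta$ linear equations to \eqref{eq:L}, and so lowers the dimension by at most $\beta$. Going down from $r$ helpers, where the dimension is $r\beta$, to $a$ helpers therefore leaves at least $a\beta$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $A\subset D$ and let $R$ satisfy \eqref{eq:valid}. Then $R$ takes at least $q^{m(A)}$ values. For a uniformly random codeword, also $H(R)\ge m(A)$, with entropy taken to the base $q$.
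\end{proposition}
\begin{proof}
On the codewords with $y_{D\setminus A}=0$, the message $R$ alone determines $C_f$, which runs over $L(A)$. Likewise, given any value of $y_{D\setminus A}$, the vector $C_f$ is uniform on a coset of $L(A)$ and is a function of $R$. Hence $H(R)\ge H(R\mid y_{D\setminus A})\ge\dim L(A)$.
\end{proof}

\emph{Remark:} The bound in \cite[Lemma~II.1]{PB1} is phrased for random variables and does not mention linearity. The same descent gives that version, with $H(C_f\mid y_{D\setminus A})$ in place of $\dim L(A)$. This quantity is at most $H(R)$ by \eqref{eq:valid}, equals $l$ for $|A|\ge r$ by the MDS property, and drops by at most $H(y_i)\le\beta$ when a helper $i$ leaves $A$.

\section{A repair procedure that meets the bound}\label{sec:upper}

\subsection{Arbitrary linear MSR codes}\label{sec:rule}
Every helper follows the same rule. It adds its own term of \eqref{eq:repair} to the vectors received from its children, obtaining
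$$
z_v=U_vy_v+\sum_{u\text{ child of }v}z_u=\sum_{i\in D^*(v)}U_iy_i.
$$
By Lemma~\ref{lem:dim}, $z_v\in L(D^*(v))$. The helper sends the $m(D^*(v))$ coordinates of $z_v$ in a basis of this space, chosen in advance among the columns of $U_i$, $i\in D^*(v)$. By \eqref{eq:repair}, each message satisfies \eqref{eq:valid}, and the root finds $C_f$ by adding the vectors of its children. By Proposition~\ref{prop:lower}, no procedure sends fewer symbols over any edge. We have proved the following result.

\begin{theorem}[Patra and Barg]\label{thm:main}
For every linear MSR code and every repair tree $T$, the smallest cost of a repair procedure is
\begin{equation}\label{eq:cost}
\sum_{v\in D}\min\Big\{\frac{|D^*(v)|\,l}{d-k+1},\ l\Big\}.
\end{equation}
It is attained, on all edges at once, by the explicit linear procedure above.
\end{theorem}

Collecting the terms with $|D^*(v)|\ge d-k+2$ turns \eqref{eq:cost} into the expression in \cite[Prop.~II.3]{PB1}. Thus the theorem contains that bound, its attainment by product-matrix codes \cite[Thm.~III.1]{PB1}, and the extensions in \cite[Sec.~III]{PB1} to the codes of \cite{YeBarg} and to all linear MSR codes.

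The two modes of transmission in \cite{PB1} amount to two choices of basis. For $|D^*(v)|\le r$ the columns are independent, and the coordinates of $z_v$ are the vectors $y_i$ themselves. For larger subtrees one may use the standard basis of $\ff^l$.

\subsection{Example: Product-matrix codes}
The procedure takes the matrices $U_i$ from the ordinary repair map of the code. For illustration we write them out for the MSR codes of \cite{Rashmi}, in the polynomial form of \cite[Sec.~III-A]{PB2}.

Here $d=2k-2$, $l=k-1$, and $\beta=1$. Let $\phi(x)=(1,x,\dots,x^{l-1})$, and let $x_1,\dots,x_n\in\ff$ have distinct $l$th powers. The data are two symmetric $l\times l$ matrices $S_1,S_2$, and $C_i=(S_1+x_i^lS_2)\phi(x_i)^T$. Helper $i$ computes $y_i=\phi(x_f)C_i=P(x_i)$, where
$$
P(x)=\phi(x_f)(S_1+x^lS_2)\phi(x)^T,\qquad \deg P<d.
$$
By the symmetry of $S_1$ and $S_2$, the remainder of $P$ modulo $x^l-x_f^l$ has coefficient vector $C_f$. So $U_i$ is the coefficient vector of the remainder of the Lagrange polynomial $\prod_{j\in D\setminus\{i\}}(x-x_j)/(x_i-x_j)$.

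\subsection{Uniqueness of the messages}
The lemma also shows that partial sums cannot be avoided.

\begin{corollary}
Let $R$ be a function of $y_A$ that satisfies \eqref{eq:valid}. Then $R$ determines $z_A=\sum_{i\in A}U_iy_i$. If $R$ takes only $q^{m(A)}$ values, it is a relabeling of $z_A$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:dim} for the set $\{i\}$, the map $U_i$ is injective with image $L(\{i\})$. Hence $y_i$ takes all values on the codewords with $y_{D\setminus\{i\}}=0$. Adding such codewords, we see that $y_D$ takes all values in $\ff^{d\beta}$, a fact known from \cite{Huang}.

Given a codeword, choose a second one with the same $y_A$ and with $y_{D\setminus A}=0$. It has the same $R$, and its coordinate $f$ equals $z_A$. So the decoder in \eqref{eq:valid}, applied to $(R,0)$, returns $z_A$. The last claim follows because $z_A$ takes all $q^{m(A)}$ values in $L(A)$.
\end{proof}

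\section{Repair of several nodes}\label{sec:multiple}
Suppose that a set $F$ of $h\le k$ nodes has failed. Assume that the code recovers $C_F=(C_j)_{j\in F}$ linearly from $d$ helpers, each supplying $\beta=hl/(d-k+h)$ symbols that depend linearly on its contents. Put $r=d-k+h$, and replace $C_f\in\ff^l$ by $C_F\in\ff^{hl}$, where $hl=r\beta$.

If $|A|\ge r$, at most $k-h$ helpers lie outside $A$, so a codeword can vanish on them and take any value on $F$. This was the only use of the MDS property. Hence Lemma~\ref{lem:dim} and Proposition~\ref{prop:lower} hold with
$$
m(A)=\min\{|A|\beta,\,hl\},
$$
which is the bound of \cite[Lemma~II.4]{PB1}. The rule of Sec.~\ref{sec:rule} attains it on every edge of any tree that gathers the data at one vertex.

\section{Repair on random graphs}\label{sec:random}
Formula \eqref{eq:cost} also gives a short route to \cite[Thm.~VI.6]{PB1}. Let $\beta=1$, so that $l=d-k+1$. Place the code on the random graph $G(n,p)$, and let $T$ be a breadth-first tree on $f$ and its $d$ nearest vertices. Fix $t\ge2$ and assume that
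\begin{equation}\label{eq:p}
(np)^{t-1}=o(n),\qquad p^tn^{t-1}-2\log n\to\infty.
\end{equation}
As in \cite{PB1}, we use the theorem of Bollob\'as \cite{Bollobas} that under \eqref{eq:p} the graph has diameter $t$ with probability tending to $1$.

\begin{corollary}
If $1\le s\le t-1$ and $(d-k)(np)^s=o(n)$, then with probability tending to $1$ the cost of repair is at most $(t-s)d+o(n)$.
\end{corollary}
\begin{proof}
We may assume that $T$ has depth at most $t$. Let $N$ be the number of vertices at distance $1,\dots,s$ from $f$. In \eqref{eq:cost}, bound the terms of depth at most $s$ by $l$, and the others by $|D^*(v)|$. A helper belongs to at most $t-s$ of the latter sets, so the cost is at most $lN+(t-s)d$. Counting paths from $f$ gives $\mathbb EN\le\sum_{j=1}^s(np)^j=O((np)^s)$, since $np\to\infty$. Thus $l\,\mathbb EN=o(n)$, and Markov's inequality completes the proof.
\end{proof}

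\section{Conclusion}
For a linear MSR code, the values of the failed node that the helpers outside a set $A$ leave undetermined form a coset of $L(A)$, and the contribution of $A$ to the repair is a vector of the same space. This is why the lower bound and the procedure agree. The count relies on the equality $l=(d-k+1)\beta$. It does not close the gap between bounds and constructions noted in \cite{PB2} for interior points of the storage-bandwidth tradeoff.

\end{document}
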